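\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{lem}{Lemma}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\wh}{\widehat}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\newcommand{\demend}{\hfill$\Box$\par\medskip}

\begin{document}
\title{Sharp large deviations for the Ornstein-Uhlenbeck process
driven by a Gaussian noise with stationary increments}
\author{Claude}
\date{Autonomous unpublished manuscript}
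\maketitle

\[\hbox{{\bf Abstract}}\]
We prove sharp large deviations for the energy and the maximum likelihood
estimator of an Ornstein-Uhlenbeck process with arbitrary real drift, driven by
any continuous Gaussian process with stationary increments that satisfies the
Szeg\H{o} condition. The rate function of the estimator does not depend on the
noise, and its prefactor depends on the noise only through an explicit spectral
entropy. The Szeg\H{o} condition is also necessary for these asymptotics. For
fractional noise, we obtain expansions to all orders for every Hurst index and
every drift.
\vspace{2ex}\newline
{\bf A.M.S. Classification:} 60F10, 60G15, 60G22, 62M09
\newline
{\bf Key words:} Sharp large deviations, Likelihood estimation, Stationary
increments, Szeg\H{o} condition, Volterra operator

\section{Introduction.}

The tails of the maximum likelihood estimator of the drift of an
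Ornstein-Uhlenbeck process are known very precisely when the noise is a standard
or a fractional Brownian motion. The known proofs rest on closed formulas
specific to these two noises. We show that such formulas are not needed. Consider
\begin{equation}\label{ou}
dX_t=\theta X_t\,dt+dG_t,\qquad X_0=0,
\end{equation}
where $\theta\in\R$ and $(G_t)$ is a centered Gaussian process with continuous
paths, stationary increments and $G_0=0$. The law of $G$ is described by its
spectral measure, an even measure $\mu$ with $\int(1+\lambda^2)^{-1}d\mu<\infty$
and
\[
\E[G_tG_s]=\frac1{2\pi}\int_\R
\frac{(e^{i\lambda t}-1)(e^{-i\lambda s}-1)}{\lambda^2}\,d\mu(\lambda).
\]
Let $\rho$ be the density of the absolutely continuous part of $\mu$. Except in
Theorem \ref{optimal}, our standing assumption is the Szeg\H{o} condition
\begin{equation}\label{S}\tag{S}
\int_\R\frac{\log\rho(\lambda)}{1+\lambda^2}\,d\lambda>-\infty.
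\end{equation}
It means that the past increments of $G$ do not determine the future ones
\cite{DM}. No regularity of $\rho$ is required, and the singular part of $\mu$ is
arbitrary. For $x>0$, put $\pi_x(\lambda)=x/(\pi(x^2+\lambda^2))$ and
\begin{equation}\label{kappa}
\kappa(x)=\Bigl(\int_\R\pi_x\,d\mu\Bigr)
\exp\Bigl(-\int_\R\pi_x\log\rho\;d\lambda\Bigr).
\end{equation}
By Jensen's inequality, $\kappa\geq1$. The number $\log\kappa(1)$ is the
normalized entropy used by Bessonov and Denisov \cite{BeD} in inverse spectral
theory.

The fractional Brownian motion (FBM) of index $H\in(0,1)$ has
$\rho(\lambda)=c_H|\lambda|^{1-2H}$ with $c_H=\Gamma(2H+1)\sin(\pi H)$, so that
$\kappa$ is the constant $1/\sin(\pi H)$. For the mixed FBM, which is the sum of
an FBM and an independent Brownian motion,
\begin{equation}\label{mixed}
\kappa(x)=\Bigl(1+\frac{c_Hx^{1-2H}}{\sin(\pi H)}\Bigr)
\exp\Bigl(-\frac2\pi\int_0^{\pi/2}\log\bigl(1+c_H(x\tan t)^{1-2H}\bigr)dt\Bigr).
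\end{equation}

Let $\p_\theta$ be the law of $X$. We shall see that on $[0,T]$
\begin{equation}\label{lik}
\frac{d\p_\theta}{d\p_0}=\exp\Bigl(\theta U_T-\frac{\theta^2}2S_T\Bigr)
\end{equation}
for two functionals $U_T$ and $S_T>0$ of the observed path. We call $S_T$ the
energy. The maximum likelihood estimator is $\wh\theta_T=U_T/S_T$. Since
\eqref{lik} determines $U_T$ and $S_T$ almost surely, they coincide for the FBM
with the integrals $\int_0^TQ\,dY$ and $\int_0^TQ^2d\langle M\rangle$ of
\cite{KLB,BCS}. We write $\p$ and $\E$ when the parameter is $\theta$. All large
deviation principles (LDP) have speed $T$ and are understood as in \cite{DZ}.

For Brownian noise and $\theta<0$, the LDP is due to Bryc and Dembo \cite{BD} for
the energy and to Florens-Landais and Pham \cite{FP} for the estimator. Bercu and
Rouault \cite{BR} gave the sharp versions. Bercu, Coutin and Savy extended them
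to the FBM with $H>1/2$ and $\theta<0$ in \cite{BCS}, which is our starting
point. They then treated the estimator for Brownian noise and $\theta\geq0$ in
\cite{BCS2}. Jost's transformation \cite{J} links the indices $H$ and $1-H$. For
the mixed FBM and $\theta<0$, Chigansky and Kleptsyna \cite{CK} proved that the
estimator is asymptotically normal, and Marushkevych \cite{M} obtained its LDP.
In discrete time, Brouste, Cai and Kleptsyna \cite{BCK} proved asymptotic
normality under the Szeg\H{o} condition alone. We know of no sharp result for the
mixed FBM or for the FBM with $H\neq1/2$ and $\theta\geq0$, and of no LDP for a
general noise.

Our main result is Theorem \ref{sldpmle}. It gives the exact tail asymptotics of
$\wh\theta_T$ for every noise satisfying \eqref{S}, every $\theta\in\R$ and every
threshold $c\neq\theta$. Theorem \ref{sldpener} does the same for the energy, and
Theorem \ref{optimal} shows that \eqref{S} cannot be weakened. The basic tool is
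the following exact formula.

\begin{lem}\label{key}
a) For each $T>0$, the laws $\p_\theta$ are equivalent on $[0,T]$ and
\eqref{lik} holds.

b) There are holomorphic functions $\kappa_T$ on $\{\re z>0\}$, real on
$(0,\infty)$, which converge locally uniformly to a holomorphic extension of
$\kappa$ and have the following property. For real $a,b$ with $\theta^2>2b$, put
\[
\vp=\sqrt{\theta^2-2b},\qquad \alpha=\frac{\vp-a-\theta}{2\vp},\qquad
\cL(a,b)=-\frac12(a+\theta+\vp),
\]
\begin{equation}\label{gT}
g_T=\alpha^2+\alpha(1-\alpha)\kappa_T(\vp)+(1-\alpha)^2e^{-2T\vp}.
\end{equation}
Let $\Delta$ be the set of such $(a,b)$ with $\alpha>0$ and
$\alpha+(1-\alpha)\kappa(\vp)>0$. Then, for all $(a,b)\in\Delta$ and $T>0$, we
have $g_T>0$ and
\begin{equation}\label{laplace}
\E[\exp(aU_T+bS_T)]=\exp(T\cL(a,b))\,g_T^{-1/2}.
\end{equation}
\end{lem}

\noindent{\bf Proof.} See Appendix A.\demend

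Terms beyond the leading one depend on how fast $\kappa_T$ converges. We say that
{\em condition} (E) holds if $\kappa_T$ has an asymptotic expansion to all orders
in powers of $1/T$, locally uniformly on $\{\re z>0\}$. We call an equivalence
$P_T\sim R_T$ {\em complete on the scale $T^{-s}$} if there are constants $d_k$
such that, for every $p\geq1$,
\[
P_T=R_T\Bigl[1+\sum_{k=1}^p d_kT^{-sk}+\cO\bigl(T^{-s(p+1)}\bigr)\Bigr].
\]
Condition (E) is used only for complete expansions, and we verify it only for the
FBM.

\begin{lem}\label{frac}
The FBM satisfies {\rm(E)} for every $H\in(0,1)$, with
\[
\kappa_T(z)=\frac1{\sin(\pi H)}
\Bigl[1-\frac{(2H-1)^2}{2Tz}+\cO\Bigl(\frac1{T^2}\Bigr)\Bigr].
\]
\end{lem}

\noindent{\bf Proof.} See Appendix C.\demend

\begin{rem}
For the FBM with $H>1/2$, formula \eqref{laplace} is Lemma 1 of \cite{BCS}, with
$\kappa_T=1+r_T$. There it comes from a Bessel function identity of Kleptsyna and
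Le Breton \cite{KLB}. Our proof views integration as a Volterra operator with
real part of rank at most two, acting on a space of entire functions. This point
of view is classical in the theory of Krein and de Branges \cite{DM,GK}. The
trace is computed by time reversal, a symmetry that serves a similar purpose for
the mixed FBM in \cite{CK}.
\end{rem}

\section{The energy.}

When $\theta<0$, the quadratic form $S_T$ may have an outlying eigenvalue, which
then governs the far upper tail. The next proposition locates it.

\begin{prop}\label{outlier}
Let $\theta<0$ and $\psi(x)=x-\theta+(x+\theta)\kappa(x)$. Then $\psi$ has at
most one zero $x_*$ in $(0,\infty)$. If it exists, then $x_*<|\theta|$ and
$\psi'(x_*)>0$. In that case, for large $T$ the equation
\begin{equation}\label{xT}
(x-\theta)^2+(x^2-\theta^2)\kappa_T(x)+(x+\theta)^2e^{-2Tx}=0
\end{equation}
has a unique positive root $x_T$, and $x_T\to x_*$.
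\end{prop}

Put $c_*=1/(2x_*)$ if $x_*$ exists and $c_*=\infty$ otherwise. Define also
\[
J_x(c)=\frac c2(\theta^2-x^2)+\frac{\theta+x}2,\qquad
b_*=\frac{\theta^2-x_*^2}2,\qquad
\eta_*=\frac{(x_*-\theta)\psi'(x_*)}{4x_*^3}.
\]

\begin{theo}\label{ldpener}
For $\theta<0$, the family $(S_T/T)$ obeys an LDP whose good rate function is
\[
J(c)=\begin{cases}
+\infty&\text{if }c\leq0,\\
(1+2\theta c)^2/(8c)&\text{if }0<c<c_*,\\
J_{x_*}(c)&\text{if }c\geq c_*.
\end{cases}
\]
\end{theo}

For the sharp version we need the functions $\Psi_0=1/(2\sqrt\pi)$ and, for
$\beta>0$ and $y\geq0$,
\begin{equation}\label{Psi}
\Psi_\beta(y)=\frac1{2\sqrt\pi\,\Gamma(\beta)}
\int_0^\infty t^{\beta-1}e^{-yt-t^2/4}dt .
\end{equation}
The duplication formula gives $\Psi_\beta(0)=1/(2\Gamma((1+\beta)/2))$.

\begin{theo}\label{sldpener}
The following equivalences hold as $T\to\infty$.

a) Let $P_T=\p(S_T\leq cT)$ if $\theta\in\R$, $c>0$ and $2|\theta|c<1$. Let
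$P_T=\p(S_T\geq cT)$ if $\theta<0$ and $1/(2|\theta|)<c<c_*$. In both cases,
\[
P_T\sim\frac{\exp(-T(1+2\theta c)^2/(8c))}{|b_c|\sqrt{8\pi c^3\eta_cT}},
\]
where
\[
b_c=\frac{4\theta^2c^2-1}{8c^2},\qquad
\eta_c=\frac{1-2\theta c}4
\Bigl(1-2\theta c+(1+2\theta c)\,\kappa\Bigl(\frac1{2c}\Bigr)\Bigr).
\]

b) If $\theta<0$ and $c>c_*$, then
\[
\p(S_T\geq cT)\sim\frac{\exp(-TJ_{x_T}(c))}{b_*\sqrt{\pi\eta_*(c-c_*)T}}.
\]

c) If $\theta<0$ and $c=c_*<\infty$, then
\[
\p(S_T\geq cT)\sim\frac{\exp(-TJ(c))}{b_*\sqrt{\eta_*}\,(2c^3T)^{1/4}}\,
\Psi_{1/2}\Bigl((x_*^2-x_T^2)\sqrt{c^3T/2}\Bigr).
\]

d) If $\theta>0$ and $c>1/(2\theta)$, then
\[
\p(S_T\leq cT)\sim2e^{-\theta T}
\sqrt{\frac{\theta(2\theta c-1)T}{\pi\kappa(\theta)}}.
\]

e) If $\theta>0$ and $c=1/(2\theta)$, then
\[
\p(S_T\leq cT)\sim
\frac{2(\theta T)^{1/4}e^{-\theta T}}{\Gamma(1/4)\sqrt{\kappa(\theta)}}.
\]
Under {\rm(E)}, these equivalences are complete on the scale $T^{-1}$ in a), b),
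d), and on the scale $T^{-1/2}$ in c), e).
\end{theo}

\begin{rem}
For the FBM with $H\neq1/2$, put $\delta_H=(1-\sin\pi H)/(1+\sin\pi H)$. Then
$x_*=-\theta\delta_H$, and Lemma \ref{frac} shows that $x_T$ has a full expansion
in powers of $1/T$, beginning with
\[
x_T=x_*-\frac{(2H-1)^2\sin(\pi H)}{T\cos^2(\pi H)}+\cO(T^{-2}).
\]
Parts a), b), c) then give Theorems 4 and 5 of \cite{BCS}. In particular, the
factor $\exp(Q_H(c))$ found there comes from the shift $x_T-x_*$.
\end{rem}

\noindent{\bf Proof.} The three statements of this section are proved in Section
\ref{proofs}.\demend

\section{The maximum likelihood estimator.}

We begin with the normal fluctuations. The next result extends the limit law of
\cite{CK} to every noise satisfying \eqref{S}, and is a continuous time analogue
of \cite{BCK}.

\begin{prop}\label{clt}
If $\theta<0$, then $\sqrt T(\wh\theta_T-\theta)$ converges in law to
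$\cN(0,2|\theta|)$.
\end{prop}

\noindent{\bf Proof.} With Lemma \ref{key} at hand, the argument of \cite{BCS}
applies. Fix $s,y\in\R$ and take $a=s/\sqrt T$, $b=-a(\theta+y/\sqrt T)$. Then
$\vp\to|\theta|$ and $\alpha\to1$, so $(a,b)\in\Delta$ for large $T$ and
$g_T\to1$. Since $\vp^2=(a+\theta)^2-(s^2-2sy)/T$, we have
$T\cL(a,b)\to(s^2-2sy)/(4|\theta|)$. Hence
$T^{-1/2}(U_T-(\theta+y/\sqrt T)S_T)$ converges in law to
$\cN(-y/(2|\theta|),1/(2|\theta|))$. This variable is nonpositive exactly when
$\sqrt T(\wh\theta_T-\theta)\leq y$, which gives the result.\demend

\begin{theo}\label{ldpmle}
For every $\theta\in\R$, the family $(\wh\theta_T)$ obeys an LDP whose good rate
function does not depend on the noise. It is given by $I(\theta)=0$ and, for
$c\neq\theta$,
\[
I(c)=\begin{cases}
-(c-\theta)^2/(4c)&\text{if }c\leq\min(\theta/3,-\theta),\\
\theta&\text{if }|c|<\theta,\\
2c-\theta&\text{if }c>\max(\theta/3,\theta).
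\end{cases}
\]
\end{theo}

We now state the main result. Write $P_T(c)=\p(\wh\theta_T\geq c)$ if $c>\theta$,
and $P_T(c)=\p(\wh\theta_T\leq c)$ if $c<\theta$.

\begin{theo}\label{sldpmle}
Assume \eqref{S}, and let $\theta\in\R$ and $c\neq\theta$. The following
equivalences hold as $T\to\infty$.

a) If $c<\min(\theta/3,-\theta)$, then
\[
P_T(c)\sim\frac{e^{-TI(c)}}{|a_c|}
\sqrt{\frac{|c|}{\pi T\alpha_c\bigl(\alpha_c+(1-\alpha_c)\kappa(|c|)\bigr)}},
\]
where $a_c=(c^2-\theta^2)/(2c)$ and $\alpha_c=(c+\theta)(3c-\theta)/(4c^2)$.

b) If $c>\max(\theta/3,\theta)$, then
\[
P_T(c)\sim e^{-TI(c)}
\sqrt{\frac{(2c-\theta)^3}{\pi T(c-\theta)^3(3c-\theta)\,\kappa(2c-\theta)}}.
\]

c) If $\theta<0$ and $c=\theta/3$, then
\[
P_T(c)\sim\frac{\Gamma(1/4)\,e^{-TI(c)}}{8\pi(|c|T)^{1/4}\sqrt{\kappa(|c|)}}.
\]

d) If $\theta>0$ and $|c|<\theta$, then
\[
P_T(c)\sim2e^{-\theta T}
\sqrt{\frac{\theta(\theta+c)T}{\pi(\theta-c)\,\kappa(\theta)}}.
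\]

e) If $\theta>0$ and $c=-\theta$, then
\[
P_T(c)\sim
\frac{\Gamma(3/4)(\theta T)^{1/4}e^{-\theta T}}{\pi\sqrt{\kappa(\theta)}}.
\]
Under {\rm(E)}, these equivalences are complete on the scale $T^{-1}$ in a), b),
d), and on the scale $T^{-1/2}$ in c), e).
\end{theo}

\begin{rem}
With $\kappa=1/\sin(\pi H)$ and $\theta<0$, we recover the leading constants of
\cite{BCS}. By Lemma \ref{frac}, the expansions hold to all orders for every
$H\in(0,1)$ and $\theta\in\R$. With \eqref{mixed}, we obtain the sharp form of
the LDP of \cite{M}.
\end{rem}

\begin{rem}
For Brownian noise, d) and e) differ from the explosive case as stated in the
arXiv version of \cite{BCS2}. That version displays the powers $T^{-1/2}$ for
$0<|c|<\theta$ and $T^{-1/4}$ for $c=-\theta$. At $c=0$ it has the power
$T^{1/2}$ and agrees with d). Since $\p(\wh\theta_T\leq c)$ is nondecreasing in
$c$, this already rules out the power $T^{-1/2}$ for $0<c<\theta$.
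\end{rem}

Our last theorem shows that, among the noises for which a likelihood exists,
\eqref{S} is exactly the condition under which the tails have the order found
above.

\begin{theo}\label{optimal}
Do not assume \eqref{S}. Let $\theta<0$. Suppose that $G$ is not identically zero
and that $\p_\theta$ and $\p_0$ are equivalent on $[0,T]$ for every $T$. Then
\eqref{lik} holds for all values of the parameter, and
\[
\lim_{T\to\infty}\sqrt{\pi|\theta|T}\,e^{|\theta|T}\,\p(\wh\theta_T\geq0)=
\begin{cases}
\kappa(|\theta|)^{-1/2}&\text{if \eqref{S} holds},\\
0&\text{otherwise}.
\end{cases}
\]
\end{theo}

\section{Proofs of the main results.}\label{proofs}

\subsection{An inversion lemma.}

The papers \cite{BR,BCS,BCS2} use a change of probability adapted to each regime.
We invert the Laplace transform directly, using the classical methods of Laplace
and Hankel. A single lemma then covers all regimes.

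Let $Z_T=z_T+\sum_k\lambda_{T,k}N_k^2$, where $z_T$ and $\lambda_{T,k}$ are real
numbers, $\sum_k|\lambda_{T,k}|<\infty$, and the $N_k$ are independent $\cN(0,1)$
variables. Fix $a_0\in\R$ and $\ve=\pm1$. Let $\Lambda$, $g_T$, $g$ be
holomorphic on a disc centered at $0$ and real on the real axis, with $g_T\to g$
uniformly. We make three assumptions.
\begin{itemize}
\item[(i)] For all $T$ and all $w$ in a fixed interval $(0,w_0)$, we have
$g_T(w)>0$ and
\[
\E[\exp((a_0+\ve w)Z_T)]=e^{T\Lambda(w)}g_T(w)^{-1/2}.
\]
\item[(ii)] We have $\Lambda''(0)>0$ and
\[
\Lambda(w)=\Lambda(0)+\gamma w^m+\cO(w^{m+1}),\qquad g(w)=\eta w^j+\cO(w^{j+1}),
\]
where $\gamma,\eta>0$ and $(m,j)$ is one of $(2,0)$, $(1,1)$, $(2,1)$.
\item[(iii)] If $a_0=0$, then $j=1$ and $g_T(0)$ tends to zero exponentially
fast.
\end{itemize}
If $j=1$, Rouch\'e's theorem shows that for large $T$ the function $g_T$ has a
unique zero $w_T$ near the origin, and that $w_T\to0$. This zero is real by
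symmetry and nonpositive by (i). If $j=0$, put $w_T=0$.

\begin{lem}\label{inv}
Let $P_T=\p(Z_T\geq0)$ if $a_0+\ve w>0$ for small $w>0$, and $P_T=\p(Z_T\leq0)$
otherwise. Put $(\omega,\beta)=(|a_0|,j/2)$ if $a_0\neq0$, and
$(\omega,\beta)=(1,3/2)$ if $a_0=0$. Then
\begin{align}
P_T&\sim\frac{e^{T\Lambda(w_T)}}{\omega\sqrt\eta}\,
\frac{(\gamma T)^{\beta-1}}{\Gamma(\beta)}&&\text{if }m=1,\label{inv1}\\
P_T&\sim\frac{e^{T\Lambda(0)}}{\omega\sqrt\eta}\,(\gamma T)^{(\beta-1)/2}\,
\Psi_\beta\bigl(-w_T\sqrt{\gamma T}\bigr)&&\text{if }m=2.\label{inv2}
\end{align}
Suppose moreover that $g_T$ has a uniform expansion to all orders in powers of
$1/T$. Then the equivalence is complete on the scale $T^{-1/2}$ if $(m,j)=(2,1)$,
and on the scale $T^{-1}$ otherwise.
\end{lem}

\noindent{\bf Proof.} See Appendix B.\demend

By \eqref{defUS} and \eqref{law} below, every linear combination of $U_T$ and
$S_T$ has the form required of $Z_T$. In each application, $(a,b)$ is an affine
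function of $w$ with $\vp>0$ at $w=0$, and $g_T$ is given by \eqref{gT}. Hence
$g_T$ converges uniformly near $0$ to
\[
g=\alpha\bigl(\alpha+(1-\alpha)\kappa(\vp)\bigr),
\]
with a full expansion under (E). If $\alpha=0$ and $d\alpha/dw>0$ at $w=0$, then
$0<\alpha<1$ for small $w>0$, so that (i) holds by Lemma \ref{key}. In that case,
\begin{equation}\label{edge}
j=1,\qquad\eta=\kappa(\vp)\frac{d\alpha}{dw}\Big|_{w=0},\qquad
g_T(0)=e^{-2T\vp},\qquad w_T=\cO(e^{-2T\vp}),
\end{equation}
and $w_T$ may be replaced by $0$ in \eqref{inv1} and \eqref{inv2}, to all orders.

\subsection{Proofs of Proposition \ref{outlier} and Theorem \ref{sldpener}.}

Let $\theta<0$. We use the operator $V$ of Appendix A and put
$W=(1-\theta V)^{-1}$. By \eqref{law}, $S_T$ is distributed as
$\sum\lambda_kN_k^2$, where the $\lambda_k$ are the eigenvalues of $K=WVV^*W^*$.
Now
\[
1-\theta^2K=W\bigl(1-\theta(V+V^*)\bigr)W^*.
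\]
By Lemma \ref{volterra}, this form is nonnegative on a hyperplane. So $K$ has at
most one eigenvalue larger than $\theta^{-2}$, counted with multiplicity. It
follows that
\[
D_T(z)=\det\bigl(1-(\theta^2-z^2)K\bigr)
\]
has at most one zero in $\{\re z>0\}$, counted with multiplicity.

By \eqref{laplace} with $a=0$, the function $4z^2e^{-T(\theta+z)}D_T(z)$ equals
the left side of \eqref{xT} for real $z=x>|\theta|$. The two therefore agree on
the whole half-plane. They converge locally uniformly to $(z-\theta)\psi(z)$. By
Hurwitz's theorem, $\psi$ has at most one zero, which is simple and is the limit
of the zero of $D_T$. As $\psi>0$ on $[|\theta|,\infty)$, Proposition
\ref{outlier} follows. We also see that $\psi(x)>0$ whenever $x>0$ and
$1/(2x)<c_*$.

Now let $\theta\in\R$. Apply Lemma \ref{inv} to $Z_T=S_T-cT$, with $a=0$,
$b=a_0+\ve w$ and $\Lambda=\cL(0,b)-cb=-J_\vp(c)$. We have
\[
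\frac{d\Lambda}{db}=\frac1{2\vp}-c,\qquad
\frac{d^2\Lambda}{db^2}=\frac1{2\vp^3},\qquad
\frac{d\alpha}{db}=-\frac\theta{2\vp^3},\qquad
g=\frac{(\vp-\theta)\psi(\vp)}{4\vp^2}.
\]
This gives the following parameters, where $\vp$ is evaluated at $w=0$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccc}
&a_0&\ve&\vp&(m,j)&\gamma&\eta\\ \hline
\text{a)}&b_c&1&1/(2c)&(2,0)&2c^3&\eta_c\\
\text{b)}&b_*&-1&x_*&(1,1)&c-c_*&\eta_*\\
\text{c)}&b_*&-1&x_*&(2,1)&2c^3&\eta_*\\
\text{d)}&0&-1&\theta&(1,1)&c-1/(2\theta)&\kappa(\theta)/(2\theta^2)\\
\text{e)}&0&-1&\theta&(2,1)&1/(4\theta^3)&\kappa(\theta)/(2\theta^2)
\end{array}
\]
In a), b), c), both $\alpha$ and $\psi(\vp)$ are positive for small $w>0$, so
$(0,b)\in\Delta$ and (i) holds. In b) and c), $w_T=(x_T^2-x_*^2)/2$. Cases d) and
e) fall under \eqref{edge}. Substitution in \eqref{inv1} and \eqref{inv2} proves
Theorem \ref{sldpener}.\demend

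\subsection{Proof of Theorem \ref{sldpmle}.}

Suppose first that $c\neq0$. Apply Lemma \ref{inv} to $Z_T=U_T-cS_T$, with
$a=a_0+\ve w$, $b=-ca$ and $\Lambda=\cL(a,-ca)$. Here $\vp=\sqrt{\theta^2+2ac}$
and
\[
\frac{d\Lambda}{da}=-\frac12\Bigl(1+\frac c\vp\Bigr),\qquad
\frac{d^2\Lambda}{da^2}=\frac{c^2}{2\vp^3}>0.
\]
At a point where $\alpha=0$, we also have $d\alpha/da=(c-\vp)/(2\vp^2)$. The
parameters are as follows, and $\Lambda(0)=-I(c)$ in each row.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccc}
&a_0&\ve&\vp&(m,j)&\gamma&\eta\\ \hline
\text{a)}&a_c&1&|c|&(2,0)&1/(4|c|)&\alpha_c(\alpha_c+(1-\alpha_c)\kappa(\vp))\\
\text{b)}&2(c-\theta)&-1&2c-\theta&(1,1)&(3c-\theta)/(2\vp)
  &\kappa(\vp)(c-\theta)/(2\vp^2)\\
\text{c)}&4|c|&-1&|c|&(2,1)&1/(4|c|)&\kappa(\vp)/|c|\\
\text{d)}&0&-1&\theta&(1,1)&(\theta+c)/(2\theta)
  &\kappa(\vp)(\theta-c)/(2\theta^2)\\
\text{e)}&0&-1&\theta&(2,1)&1/(4\theta)&\kappa(\vp)/\theta
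\end{array}
\]
In a), $a_c$ has the sign of $c-\theta$, and
$\alpha=\alpha_c=1-(c-\theta)^2/(4c^2)\in(0,1)$ at $w=0$, so (i) holds. The other
rows fall under \eqref{edge}. The five formulas follow by substitution, using
$\Gamma(1/4)\Gamma(3/4)=\pi\sqrt2$.

It remains to treat $c=0$, where $\Lambda$ is affine. Put $x=|\theta|>0$, and let
$s_-\leq1\leq s_+$ be the numbers of Lemma \ref{cayley}. Then $s_-\leq e^{-2xT}$,
and $s_+=\kappa_T(x)-s_-$ by \eqref{sum}. Note that $\wh\theta_T$ has the sign of
$U_T$. If $\theta<0$, then \eqref{chi1} gives
\begin{equation}\label{zero}
P_T(0)=\p(N_1^2\geq Y),\qquad Y=\frac{2xT+(s_+-1)N_2^2}{1-s_-}.
\end{equation}
Condition on $N_2$ and use the asymptotic series
\[
\p(N_1^2\geq y)=\sqrt{\frac2{\pi y}}\,e^{-y/2}
\Bigl(1-\frac1y+\frac3{y^2}-\cdots\Bigr).
\]
As $\E[\exp(-(s_+-1)N_2^2/2)]=s_+^{-1/2}$, we obtain
$P_T(0)\sim e^{-xT}(\pi xTs_+)^{-1/2}$, which is b). If $\theta>0$, then
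\eqref{chi2} gives
\[
P_T(0)=\p(N_1^2\leq Y),\qquad Y=\frac{2xT+(1-1/s_+)N_2^2}{s_+e^{2xT}-1}.
\]
Since $\p(N_1^2\leq y)=\sqrt{2y/\pi}\,(1+\cO(y))$, we obtain
$P_T(0)\sim2e^{-xT}\sqrt{xT/(\pi s_+)}$, which is d).

In both cases, expand the powers of $Y$ in $N_2^2/T$ by Taylor's formula. The
remainders are bounded by powers of $N_2^2/T$, so we may take expectations term
by term. The result is an expansion in powers of $1/T$ whose coefficients are
smooth functions of $s_+$. Under (E), $s_+$ itself has a full expansion, and the
proof is complete.\demend

\subsection{Proofs of Theorems \ref{ldpener} and \ref{ldpmle}.}

By Theorem \ref{sldpmle}, $T^{-1}\log P_T(c)\to-I(c)<0$ for every $c\neq\theta$.
A closed set that misses $\theta$ is contained in at most two half-lines, which
start at its points nearest to $\theta$ on either side. This gives the upper
bound. It also shows that every neighborhood of $\theta$ has probability tending
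to one.

Let $c\neq\theta$, and take $c'$ close to $c$ and farther from $\theta$. Either
$I(c')>I(c)$, or both points lie in $(-\theta,\theta)$, where the prefactor in d)
is strictly increasing. In both cases $\limsup P_T(c')/P_T(c)<1$. So the interval
between $c$ and $c'$ has probability $\exp(-TI(c)+o(T))$, which gives the lower
bound.

Theorem \ref{ldpener} follows in the same way from Theorem \ref{sldpener}.
Indeed, $S_T>0$, $J_{x_T}(c)\to J_{x_*}(c)$, $\Psi_{1/2}$ decays only
polynomially, and $J$ is strictly monotone on $(0,1/(2|\theta|)]$ and on
$[1/(2|\theta|),\infty)$.\demend

\subsection{Proof of Theorem \ref{optimal}.}

We use the notation of Appendix A and first check property (K) defined there. By
the Feldman-H\'ajek theorem \cite[Chapter 6]{Bo}, the covariances of two
equivalent centered Gaussian laws are related by an invertible operator $1+K$
with $K$ Hilbert-Schmidt. Here, by \eqref{XG}, this reads
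\[
\|(1-\theta V)^{-1}f\|^2=\langle(1+K)f,f\rangle,\qquad f\in\cE_T.
\]
As $1-\theta V$ is a bijection of $\cE_T$, it extends to a bounded invertible
operator, and $(1-\theta V)(1-\theta V^*)=(1+K)^{-1}$. By \eqref{reversal},
\[
|\wh f(0)|\,\|\ind_{[0,T]}\|\leq2\|V\|\,\|f\|.
\]
Now $\|\ind_{[0,T]}\|^2=\E[G_T^2]$ is positive for arbitrarily large $T$, since
otherwise stationarity of the increments would force $G=0$. The spaces $\cE_T$
increase, so $f\mapsto\wh f(0)$ is bounded on each of them. The proof in Lemma
\ref{volterra} that $V+V^*$ has finite rank uses only these two boundedness
properties. Hence $\theta^2VV^*=(1+K)^{-1}-1+\theta(V+V^*)$ is compact, and (K)
holds.

Section A.2 therefore applies. It gives \eqref{lik} and \eqref{zero}, with
$x=|\theta|$. If \eqref{S} holds, the limit is Theorem \ref{sldpmle} b). In
general, \eqref{zero} and the bound $\p(N_1^2\geq y)\leq\sqrt{2/(\pi y)}e^{-y/2}$
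give
\[
\p(\wh\theta_T\geq0)\leq e^{-xT}(\pi xTs_+)^{-1/2}.
\]
By \eqref{normC},
\[
\sqrt{s_+}\geq2x\|h_x\|\sup\{|\wh f(ix)|:f\in\cE_T,\ \|f\|\leq1\}-1.
\]
If \eqref{S} fails, the right side tends to infinity by \eqref{szego}.\demend

\section*{Appendix A: On the Laplace transform.}
\renewcommand{\thesection}{\Alph{section}}
\setcounter{section}{1}\setcounter{subsection}{0}\setcounter{equation}{0}

\subsection{The integration operator.}

Let $\cE_T$ be the space of real functions of bounded variation on $[0,T]$,
extended by zero, and let $\cE=\bigcup_T\cE_T$. For $f\in\cE$, put
$\wh f(\zeta)=\int e^{i\zeta t}f(t)dt$. The integral $G(f)=\int f\,dG$ exists
pathwise, and
\[
\E[G(f)^2]=\|f\|^2=\frac1{2\pi}\int_\R|\wh f|^2d\mu.
\]
We identify $f$ with $\wh f$, and denote by $\cH_T$ and $\cH$ the closures of
$\cE_T$ and $\cE$ in $L^2(\mu/2\pi)$. They are real Hilbert spaces because $\mu$
is even. On their complexifications, $\langle\cdot,\cdot\rangle$ denotes the
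{\em bilinear} extension of the scalar product. For $\re z>0$, the function
$h_z(\lambda)=1/(z-i\lambda)$ lies in the complexification of $\cH$, since
\begin{equation}\label{trunc}
\|h_z-e^{-z\,\cdot}\ind_{[0,T]}\|=e^{-T\re z}\|h_z\|.
\end{equation}

Szeg\H{o}'s theorem \cite[Chapter 2]{Si1} states the following for a finite
measure $\nu$ on the unit circle. The infimum of $\int|p|^2d\nu$ over polynomials
with $p(0)=1$ is the geometric mean of the density of the absolutely continuous
part of $\nu$, both taken with respect to normalized arc length. Apply it to the
image of $\pi_xd\mu$ under $\lambda\mapsto\chi=(\lambda-ix)/(\lambda+ix)$. This
gives, for $x>0$,
\begin{equation}\label{szego}
\inf\{\|f\|^2:f\in\cE,\ \wh f(ix)=1\}
=2x\exp\Bigl(\int_\R\pi_x\log\rho\;d\lambda\Bigr),
\end{equation}
where the right side is zero if \eqref{S} fails.

To justify the transfer, note that $2xp(\chi)h_x$ takes the value $p(0)$ at $ix$
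and has squared norm $2x\int|p(\chi)|^2\pi_xd\mu$. By symmetry, real polynomials
suffice. This function is the transform of a polynomial times $e^{-xt}$, which is
approximated in $\cE$ by truncation. Conversely, for $f\in\cE$, the function
$\wh f/(2xh_x)$ is bounded and holomorphic in $|\chi|<1$, and continuous up to
the circle except at $\chi=1$. Its Fej\'er polynomials have the same value at $0$
and converge to it boundedly outside that point.

For $f\in\cE_T$ and $0\leq t\leq T$, define
\[
Vf(t)=\int_t^Tf(s)\,ds,\qquad Rf(t)=f(T-t).
\]
The map $R$ is an isometric involution, and
\begin{gather}
\wh{Vf}(\lambda)=\frac{\wh f(\lambda)-\wh f(0)}{i\lambda},\label{Vhat}\\
(V+RVR)f=\wh f(0)\,\ind_{[0,T]}.\label{reversal}
\end{gather}
For every $z\in\C$, the map $1-zV$ is a bijection of the complexification of
$\cE_T$. Its inverse is $f\mapsto f+z\int_\cdot^Te^{z(s-\cdot)}f(s)ds$.
Integration by parts gives $\int_0^Tf(t)X_t\,dt=X(Vf)$, so \eqref{ou} becomes
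\begin{equation}\label{XG}
X(f)=G\bigl((1-\theta V)^{-1}f\bigr).
\end{equation}

\begin{lem}\label{compact}
Condition \eqref{S} implies the following property.
\begin{itemize}
\item[\rm(K)] For every $T>0$, the functional $f\mapsto\wh f(0)$ is bounded on
$\cE_T$, and $V$ extends to a compact operator on $\cH_T$.
\end{itemize}
\end{lem}

\noindent{\bf Proof.} Let $D$ be an outer function in the upper half-plane with
$|D|^2=\rho$ on $\R$. For $f\in\cE$, the product $\wh fD$ is in the Smirnov class
and has square integrable boundary values. It is therefore in the Hardy space
$H^2$, and
\begin{equation}\label{hardy}
|\wh f(\zeta)|\leq\frac{\|f\|}{\sqrt{2\im\zeta}\;|D(\zeta)|},\qquad\im\zeta>0.
\end{equation}
For $f\in\cE_T$, the identity $\wh f(\zeta)=e^{i\zeta T}\wh{Rf}(-\zeta)$ gives a
corresponding bound in the lower half-plane. The function $\log|D|$ is the
Poisson integral of $\frac12\log\rho$, so by Fubini's theorem it is integrable in
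area on bounded sets. Thus the subharmonic functions $\log|\wh f|$, for $f$ in
the unit ball of $\cE_T$, have a common locally integrable majorant on $\C$. By
the mean value inequality over discs, these $\wh f$ are locally uniformly bounded
on $\C$. In particular, $\wh f(0)$ is a bounded functional.

By Montel's theorem and \eqref{Vhat}, any sequence in this unit ball has a
subsequence along which $\wh{Vf}$ converges locally uniformly. Moreover,
\[
\int_{|\lambda|>n}|\wh{Vf}|^2d\mu\leq\frac{4\pi}{n^2}
+2|\wh f(0)|^2\int_{|\lambda|>n}\frac{d\mu}{\lambda^2},
\]
which tends to zero uniformly on the ball. So the subsequence $Vf$ converges in
$\cH_T$.\demend

\subsection{The likelihood.}

In this subsection we assume only (K).

\begin{lem}\label{volterra}
The operator $V$ is Hilbert-Schmidt, with spectrum $\{0\}$. The quadratic form of
$V+V^*$ vanishes on a hyperplane. Hence $V+V^*$ has rank at most two, with at
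most one eigenvalue of each sign. Moreover $\tr(V+V^*)=T$ and, for all real $z$,
\begin{equation}\label{det}
\det\bigl((1-zV)(1-zV^*)\bigr)=e^{-zT}.
\end{equation}
\end{lem}

\noindent{\bf Proof.} Let $e\in\cH_T$ represent $f\mapsto\wh f(0)$. If
$f\in\cE_T$ and $\wh f(0)=0$, then \eqref{Vhat} shows that
$\wh{Vf}\,\overline{\wh f}$ is purely imaginary on $\R$. So
$\langle Vf,f\rangle=0$. Such $f$ are dense in $e^\perp$. By polarization,
$V+V^*=e\otimes e'+e'\otimes e$ for some $e'\in\cH_T$.

The operator in \eqref{reversal} has trace $\langle\ind_{[0,T]},e\rangle=T$.
Adding its adjoint gives $\tr(V+V^*)+\tr(R(V+V^*)R)=2T$. Hence $\tr(V+V^*)=T$.

For every $z\in\C$, the operator $1-zV$ has dense range. Since $V$ is compact,
its spectrum is $\{0\}$. By a theorem of Sakhnovich (see \cite{GK} or the
introduction of \cite{MS}), a compact operator with spectrum $\{0\}$ and
Hilbert-Schmidt imaginary part is Hilbert-Schmidt. We apply it to $iV$.

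Finally, let $A,B$ be Hilbert-Schmidt with $A+B$ of trace class. The product rule
for regularized determinants \cite[Chapter 9]{Si2} gives
\[
\det\bigl((1+A)(1+B)\bigr)={\det}_2(1+A)\,{\det}_2(1+B)\,e^{\tr(A+B)}.
\]
Here ${\det}_2(1+A)$ is the product of $(1+\lambda)e^{-\lambda}$ over the nonzero
eigenvalues $\lambda$ of $A$. For $A=-zV$ and $B=-zV^*$ both products are empty,
which proves \eqref{det}.\demend

Under $\p_0$, the map $f\mapsto X(f)$ extends to an isonormal process on $\cH_T$.
For a symmetric trace class operator $K$ with eigenvalues $\lambda_k$ and
orthonormal eigenvectors $f_k$, put $q(K)=\sum\lambda_kX(f_k)^2$. The map $q$ is
linear and continuous into $L^1(\p_0)$, and $q(f\otimes f)=X(f)^2$. If $1+K$ is
positive definite, a computation in the basis $(f_k)$ gives
\begin{equation}\label{gauss}
\E_0[\exp(-q(K)/2)]=\det(1+K)^{-1/2}.
\end{equation}
The same computation shows that, under the probability with density proportional
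to $\exp(-q(K)/2)$, the process $X(\cdot)$ is centered Gaussian with covariance
operator $(1+K)^{-1}$.

Take $1+K=(1-\theta V)(1-\theta V^*)$. By \eqref{XG}, the resulting law is
$\p_\theta$. Together with \eqref{det}, this proves \eqref{lik} with
\begin{equation}\label{defUS}
U_T=\frac12\bigl(q(V+V^*)-T\bigr),\qquad S_T=q(VV^*).
\end{equation}
As $V\neq0$, we have $S_T>0$ almost surely. This proves Lemma \ref{key} a). It
also follows from \eqref{XG} that the law of $q(K)$ under $\p_\theta$ is the law
under $\p_0$ of
\begin{equation}\label{law}
q\bigl((1-\theta V)^{-1}K(1-\theta V^*)^{-1}\bigr).
\end{equation}

\begin{lem}\label{cayley}
Let $x>0$ and $C=(1+xV)^{-1}(1-xV)$. All eigenvalues of $CC^*$ equal $1$, except
possibly for two, $s_-\leq1\leq s_+$. We have $s_+=\|C\|^2$, $s_+s_-=e^{-2xT}$
and
\begin{equation}\label{normC}
\|Cf\|=\|f-2x\wh f(ix)h_x\|,\qquad f\in\cE_T.
\end{equation}
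Moreover, $4xU_T+2xT$ is distributed as
\begin{align}
&(1-s_-)N_1^2-(s_+-1)N_2^2&&\text{under }\p_{-x},\label{chi1}\\
&(1/s_--1)N_1^2-(1-1/s_+)N_2^2&&\text{under }\p_x.\label{chi2}
\end{align}
\end{lem}

\noindent{\bf Proof.} We have
\begin{align*}
CC^*-1&=-2x(1+xV)^{-1}(V+V^*)(1+xV^*)^{-1},\\
(C^*C)^{-1}-1&=2x(1-xV)^{-1}(V+V^*)(1-xV^*)^{-1}.
\end{align*}
The description of the eigenvalues follows from the first identity and Lemma
\ref{volterra}. Their product is $\det(CC^*)=e^{-2xT}$ by \eqref{det}. Since
$C^*C$ and $CC^*$ are similar, \eqref{chi1} and \eqref{chi2} follow from
\eqref{defUS} and \eqref{law}.

Let $f_1=(1+xV)^{-1}f$. By \eqref{Vhat},
$(i\lambda+x)\wh f_1(\lambda)=i\lambda\wh f(\lambda)+x\wh f_1(0)$. At
$\lambda=ix$ this gives $\wh f_1(0)=\wh f(ix)$. As $Cf=2f_1-f$, we find
\[
\wh{Cf}(\lambda)=\frac{i\lambda-x}{i\lambda+x}
\Bigl(\wh f(\lambda)-2x\wh f(ix)h_x(\lambda)\Bigr).
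\]
The first factor has modulus one on $\R$, which proves \eqref{normC}.\demend

\subsection{Proof of Lemma \ref{key} b).}

Assume \eqref{S} again. By \eqref{hardy}, for $\re z>0$ there is an element $k_z$
of the complexification of $\cH$ such that $\langle f,k_z\rangle=\wh f(iz)$ for
all $f\in\cE$. The map $z\mapsto k_z$ is locally bounded and weakly holomorphic
on a dense set, hence holomorphic. By \eqref{trunc},
$\langle h_z,k_z\rangle=1/(2z)$. Let $\Pi_T$ be the orthogonal projection of
$\cH$ onto $\cH_T$, and define
\begin{equation}\label{defkT}
\kappa_T(z)=2-4z\langle\Pi_Tk_z,h_z\rangle
+4z^2\langle h_z,h_z\rangle\langle\Pi_Tk_z,k_z\rangle.
\end{equation}
The projections $\Pi_T$ converge to the identity uniformly on compact subsets of
$\cH$. So $\kappa_T(z)$ converges locally uniformly to
$4z^2\langle h_z,h_z\rangle\langle k_z,k_z\rangle$. For $z=x>0$ this limit is
$\kappa(x)$, because $\|h_x\|^2=(2x)^{-1}\int\pi_xd\mu$ and $\|k_x\|^{-2}$ is the
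infimum in \eqref{szego}.

By \eqref{normC}, for $f\in\cH_T$,
\[
\langle(C^*C-1)f,f\rangle=-4x\langle f,k_x\rangle\langle f,h_x\rangle
+4x^2\|h_x\|^2\langle f,k_x\rangle^2.
\]
Summing over an orthonormal basis of $\cH_T$ yields
\begin{equation}\label{sum}
s_++s_-=\kappa_T(x).
\end{equation}
The right side of \eqref{normC} does not involve $T$, so $s_+=\|C\|^2$ is
nondecreasing in $T$. Since $s_-\to0$, we deduce that $s_+\leq\kappa(x)$ for all
$T$.

Now let $(a,b)\in\Delta$, $u=a+\theta$ and $x=\vp$. By \eqref{lik} and
\eqref{defUS},
\[
\E[\exp(aU_T+bS_T)]=e^{-uT/2}\,\E_0[\exp(-q(K)/2)],
\]
where $K=-u(V+V^*)+\vp^2VV^*$. Since $u=(1-2\alpha)\vp$,
\begin{align*}
1+K&=\alpha(1+\vp V)(1+\vp V^*)+(1-\alpha)(1-\vp V)(1-\vp V^*)\\
&=(1+\vp V)\bigl(\alpha+(1-\alpha)CC^*\bigr)(1+\vp V^*).
\end{align*}
The numbers $\alpha+(1-\alpha)s_\pm$ are positive. This is clear if
$0<\alpha\leq1$, and for $\alpha>1$ it follows from $s_\pm\leq\kappa(\vp)$. So
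$1+K$ is positive definite. By \eqref{det}, \eqref{sum} and
$s_+s_-=e^{-2T\vp}$,
\[
\det(1+K)=e^{T\vp}\bigl(\alpha+(1-\alpha)s_+\bigr)
\bigl(\alpha+(1-\alpha)s_-\bigr)=e^{T\vp}g_T.
\]
Formula \eqref{laplace} now follows from \eqref{gauss}.\demend

\section*{Appendix B: On the inversion lemma.}
\setcounter{section}{2}\setcounter{subsection}{0}\setcounter{equation}{0}

In this appendix, $T$ is large, and $A$ and $d$ denote positive constants that do
not depend on $T$. Choose $r>0$ so small that the following hold on the disc
$|w|\leq4r$:
\begin{itemize}
\item $g(w)/w^j$ has no zero, and $\re\Lambda''\geq\Lambda''(0)/2$;
\item if $a_0\neq0$, then $a_0+\ve w$ has no zero;
\item if $m=1$, then $|\Lambda'-\gamma|\leq\gamma/2$.
\end{itemize}
Write $g_T(w)=(w-w_T)^j\tilde g_T(w)$. By the maximum principle, $\tilde g_T$
converges uniformly to $g(w)/w^j$ on this disc. In particular, $w_T$ is
exponentially small when $a_0=0$. Since $\Lambda'$ is real on the real axis,
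\begin{equation}\label{concave}
\re\Lambda(\xi+iy)\leq\Lambda(\xi)-\Lambda''(0)y^2/4,\qquad \xi,y\in[-r,r].
\end{equation}

\subsection{Localization.}

Put $M(w)=\E[\exp((a_0+\ve w)Z_T)]$ and consider the entire function
\[
\Theta(w)=e^{-2(a_0+\ve w)z_T}\prod_k\bigl(1-2(a_0+\ve w)\lambda_{T,k}\bigr).
\]
For real $w$, $M(w)$ is finite exactly when all the factors are positive, and
then $M^{-2}=\Theta$ on the vertical line through $w$. By (i),
$\Theta=e^{-2T\Lambda}g_T$ on the disc. So no factor vanishes on $(w_T,4r)$, and
$M$ is finite there. By analytic continuation,
\begin{equation}\label{Mloc}
M(w)=e^{T\Lambda(w)}(w-w_T)^{-j/2}\,\tilde g_T(w)^{-1/2},\qquad
|w|<4r,\ \re w>w_T.
\end{equation}

Let $\xi=w_T+1/T$ if $m=1$, and $\xi=(\gamma T)^{-1/2}$ if $m=2$. The product
formula shows that, for some real numbers $\nu_k$,
\[
|M(\xi+iy)|=M(\xi)F(y)^{-1/4},\qquad F(y)=\prod_k(1+\nu_k^2y^2).
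\]
By \eqref{concave} and \eqref{Mloc},
\[
|M(\xi+ir)|\leq Ae^{T\Lambda(\xi)-dT},\qquad M(\xi)\geq e^{T\Lambda(\xi)}/A.
\]
Hence $F(r)\geq2$. In particular, $Z_T$ is not constant, and so it has no atom.
Now $F-1$ is a power series in $y^2$ with nonnegative coefficients and no
constant term. For $|y|\geq r$ it follows that
\[
F(y)\geq(y/r)^2(F(r)-1)\geq(y/r)^2F(r)/2,
\]
and therefore
\begin{equation}\label{tail}
|M(\xi+iy)|\leq Ae^{T\Lambda(\xi)-dT}|y|^{-1/2},\qquad|y|\geq r.
\end{equation}

The Laplace inversion formula reads
\[
P_T=\frac1{2\pi i}\int_{\xi-i\infty}^{\xi+i\infty}
\frac{M(w)}{\pm(a_0+\ve w)}\,dw,
\]
with the sign that makes the denominator positive at $\xi$. By \eqref{tail}, the
integral converges absolutely, and the part $|\im w|\geq r$ is
$\cO(e^{T\Lambda(\xi)-dT})$. This is exponentially small compared with the right
sides of \eqref{inv1} and \eqref{inv2}. Indeed, $T\Lambda(\xi)$ is within
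$\cO(1)$ of the exponent appearing there, and \eqref{Psi} gives
\begin{equation}\label{lowPsi}
\Psi_\beta(y)\geq d(1+y)^{-\beta},\qquad y\geq0.
\end{equation}
When $a_0\neq0$, the remaining part is
\begin{equation}\label{central}
\frac1{2\pi i}\int_{\xi-ir}^{\xi+ir}e^{T\Lambda(w)}(w-w_T)^{-\beta}B_T(w)\,dw,
\end{equation}
with $B_T=\tilde g_T^{-1/2}/(\pm(a_0+\ve w))$. When $a_0=0$, we put
$B_T=\tilde g_T^{-1/2}$, and the integrand carries the extra factor $(w-w_T)/w$.
On the contours used below $|w|\geq d/T$, so this factor is $1+\cO(T|w_T|)$ and
affects no term of the expansions. In both cases $B_T$ is holomorphic on the disc
and converges uniformly, with $B_T(0)\to1/(\omega\sqrt\eta)$.

\subsection{The leading term.}

Let $m=1$. Replace the segment in \eqref{central} by the broken line through
\[
\xi-ir,\quad\xi-r-ir,\quad\xi,\quad\xi-r+ir,\quad\xi+ir.
\]
The two triangles swept out meet the real axis only at $\xi$, so no singularity
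is crossed. The horizontal pieces contribute $\cO(e^{T\Lambda(\xi)-dT})$, by
\eqref{concave} and $\re\Lambda'>0$. On the oblique pieces, put $w=w_T+v/T$, so
that $v=1+te^{\pm3\pi i/4}$ with $t\geq0$. Then
\[
T\re\bigl(\Lambda(w)-\Lambda(w_T)\bigr)\leq\gamma\re v+\gamma|v|/2
\leq A-\gamma|v|/5.
\]
For fixed $v$, we have $T(\Lambda(w)-\Lambda(w_T))\to\gamma v$. Dominated
convergence and Hankel's formula
\[
\frac1{2\pi i}\int e^{\gamma v}v^{-\beta}dv=\frac{\gamma^{\beta-1}}{\Gamma(\beta)}
\]
give \eqref{inv1}.

Let $m=2$. Put $w=v/\sqrt{\gamma T}$, so that $\re v=1$, and put
$y_T=-w_T\sqrt{\gamma T}\geq0$. By \eqref{concave},
\[
T\re\bigl(\Lambda(w)-\Lambda(0)\bigr)\leq A-(\im v)^2/2.
\]
For fixed $v$, we have $T(\Lambda(w)-\Lambda(0))\to v^2$. Also
$|v+y_T|^{-\beta}\leq(1+y_T)^{-\beta}$. By dominated convergence, \eqref{central}
equals
\[
\frac{e^{T\Lambda(0)}}{\omega\sqrt\eta}(\gamma T)^{(\beta-1)/2}
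\Bigl[\frac1{2\pi i}\int_{\re v=1}\frac{e^{v^2}dv}{(v+y_T)^\beta}
+o\bigl((1+y_T)^{-\beta}\bigr)\Bigr].
\]
The first term in the bracket is $\Psi_\beta(y_T)$. For $\beta=0$ this is a
Gaussian integral. For $\beta>0$, write
$(v+y)^{-\beta}=\Gamma(\beta)^{-1}\int_0^\infty t^{\beta-1}e^{-t(v+y)}dt$ and
integrate first in $v$. Together with \eqref{lowPsi}, this proves \eqref{inv2}.

\subsection{The complete expansion.}

Suppose that $g_T$ has a uniform expansion in powers of $1/T$. If $j=1$, then
\[
w_T=\frac1{2\pi i}\oint_{|w|=4r}w\,\frac{g_T'(w)}{g_T(w)}\,dw
\]
has such an expansion, with no constant term. The functions $\tilde g_T$ and
$B_T$ then have uniform expansions on the circle, and hence on the disc.

By the bounds of Section B.2, the region $|v|>T^{1/10}$ contributes less than any
power of $1/T$ in relative terms. For $|v|\leq T^{1/10}$, the rescaled exponent
differs from $\gamma v$ by $\cO(|v|^2/T)$ if $m=1$, and from $v^2$ by
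$\cO(|v|^3/\sqrt T)$ if $m=2$. Both errors tend to zero uniformly. Apply Taylor's
formula to the exponential, to $\Lambda$, to $B_T$ and, if $m=2$, to
$(1+y_T/v)^{-\beta}$, where now $y_T=\cO(T^{-1/2})$. The rescaled integrand
becomes its limit multiplied by
\[
1+\sum_{k=1}^pQ_k(v)T^{-k/m}+\cO\bigl(|v|^{n_p}T^{-(p+1)/m}\bigr),
\]
for some integer $n_p$ and Laurent polynomials $Q_k$ that do not depend on $T$ or
$p$. Integrating term by term gives a complete expansion on the scale $T^{-1/m}$.

If $j=0$, then $\beta=0$ and $Q_k$ is a polynomial with the parity of $k$. After
moving the line of integration to $\re v=0$, the odd terms integrate to zero.
This finishes the proof of Lemma \ref{inv}.\demend

\section*{Appendix C: On the fractional case.}
\setcounter{section}{3}\setcounter{subsection}{0}\setcounter{equation}{0}

We prove Lemma \ref{frac}. For any noise satisfying \eqref{S}, formulas
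\eqref{defkT} and \eqref{trunc} give, locally uniformly in $z$,
\begin{equation}\label{rest}
\kappa_T(z)=\kappa(z)-4z^2\langle h_z,h_z\rangle
\langle(1-\Pi_T)k_z,k_z\rangle+\cO(e^{-T\re z}).
\end{equation}
For the FBM, $\langle h_z,h_z\rangle=H\Gamma(2H)z^{-2H}$. This follows for real
$z$ from $\int\pi_x|\lambda|^{1-2H}d\lambda=x^{1-2H}/\sin(\pi H)$, and in general
by analytic continuation.

We use the following result of Norros, Valkeila and Virtamo \cite{NVV}, valid for
all $H\in(0,1)$. Let $e_t$ be the multiple of $s^{1/2-H}(t-s)^{1/2-H}$ on $(0,t)$
whose integral is
\[
v_t=\frac{\Gamma(3/2-H)}{2H\,\Gamma(3-2H)\,\Gamma(H+1/2)}\,t^{2-2H}.
\]
Then $M_t=G(e_t)$ is a Gaussian martingale with variance $v_t$, and $M$ and $G$
span the same Gaussian space on each interval $[0,T]$.

The function $e_t$ is a limit of elements of $\cE_t$ both in $\cH$ and in $L^1$.
Indeed, it belongs to $\cE_t$ if $H\leq1/2$, and convergence in $L^2[0,t]$ is
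enough if $H>1/2$. Hence
\[
\langle e_t,k_z\rangle=\int_0^te_t(s)e^{-zs}ds
=v_t\;{}_1F_1(3/2-H;3-2H;-zt).
\]
Differentiating the power series with respect to $v_t$, we obtain
$G(k_z)=\int_0^\infty\Phi(zt)\,dM_t$, where
$\Phi(y)={}_1F_1(3/2-H;2-2H;-y)$. Consequently,
\begin{equation}\label{tailk}
\langle(1-\Pi_T)k_z,k_z\rangle=\int_T^\infty\Phi(zt)^2\,dv_t.
\end{equation}

If $H=1/2$, then $\Phi(y)=e^{-y}$ and \eqref{tailk} is exponentially small.
Otherwise, by \cite[Section 9.12]{Leb}, there are constants $\phi_k$ such that,
for every $p$ and uniformly in each sector $|\arg y|\leq\pi/2-\delta$ with
$\delta>0$,
\[
\Phi(y)=\frac{\Gamma(2-2H)}{\Gamma(1/2-H)}\,y^{H-3/2}
\Bigl[1+\sum_{k=1}^p\frac{\phi_k}{y^k}+\cO(|y|^{-p-1})\Bigr].
\]
So $\Phi(zt)^2\,dv_t/dt$ has an expansion in $t^{-2},t^{-3},\ldots$, locally
uniformly in $z$. Integrating it and using \eqref{rest} proves (E). The
coefficient of $1/(Tz)$ in $\kappa-\kappa_T$ is
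\[
\frac{2\,\Gamma(2H)\,\Gamma(2-2H)\,\Gamma(3/2-H)}{\Gamma(H+1/2)\,\Gamma(1/2-H)^2}
=\frac{(2H-1)^2}{2\sin(\pi H)},
\]
by the reflection formula.\demend

\begin{thebibliography}{99}

\bibitem{BCS}
B.~Bercu, L.~Coutin, and N.~Savy.
Sharp large deviations for the fractional Ornstein-Uhlenbeck process.
{\em Theory Probab. Appl.}, 55(4):575--610, 2011. arXiv:0810.4491.

\bibitem{BCS2}
B.~Bercu, L.~Coutin, and N.~Savy.
Sharp large deviations for the non-stationary Ornstein-Uhlenbeck process.
{\em Stochastic Process. Appl.}, 122:3393--3424, 2012. arXiv:1111.6086.

\bibitem{BR}
B.~Bercu and A.~Rouault.
Sharp large deviations for the Ornstein-Uhlenbeck process.
{\em Theory Probab. Appl.}, 46(1):1--19, 2002.

\bibitem{BeD}
R.~V. Bessonov and S.~A. Denisov.
A spectral Szeg\H{o} theorem on the real line.
{\em Adv. Math.}, 359:106851, 2020. arXiv:1711.05671.

\bibitem{Bo}
V.~I. Bogachev.
{\em Gaussian measures}. Amer. Math. Soc., Providence, 1998.

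\bibitem{BCK}
A.~Brouste, C.~Cai, and M.~Kleptsyna.
Asymptotic properties of the MLE for the autoregressive process coefficients
under stationary Gaussian noise.
{\em Math. Methods Statist.}, 23(2):103--115, 2014.

\bibitem{BD}
W.~Bryc and A.~Dembo.
Large deviations for quadratic functionals of Gaussian processes.
{\em J. Theoret. Probab.}, 10(2):307--332, 1997.

\bibitem{CK}
P.~Chigansky and M.~Kleptsyna.
Statistical analysis of the mixed fractional Ornstein-Uhlenbeck process.
{\em Theory Probab. Appl.}, 63(3):408--425, 2019.

\bibitem{DZ}
A.~Dembo and O.~Zeitouni.
{\em Large deviations techniques and applications}.
Springer, New York, second edition, 1998.

\bibitem{DM}
H.~Dym and H.~P. McKean.
{\em Gaussian processes, function theory, and the inverse spectral problem}.
Academic Press, New York, 1976.

\bibitem{FP}
D.~Florens-Landais and H.~Pham.
Large deviations in estimation of an Ornstein-Uhlenbeck model.
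{\em J. Appl. Probab.}, 36(1):60--77, 1999.

\bibitem{GK}
I.~C. Gohberg and M.~G. Krein.
{\em Theory and applications of Volterra operators in Hilbert space}.
Amer. Math. Soc., Providence, 1970.

\bibitem{J}
C.~Jost.
Transformation formulas for fractional Brownian motion.
{\em Stochastic Process. Appl.}, 116:1341--1357, 2006.

\bibitem{KLB}
M.~L. Kleptsyna and A.~Le~Breton.
Statistical analysis of the fractional Ornstein-Uhlenbeck type process.
{\em Stat. Inference Stoch. Process.}, 5(3):229--248, 2002.

\bibitem{Leb}
N.~N. Lebedev.
{\em Special functions and their applications}.
Prentice-Hall, Englewood Cliffs, 1965.

\bibitem{M}
D.~Marushkevych.
Large deviations for drift parameter estimator of mixed fractional
Ornstein-Uhlenbeck process.
{\em Mod. Stoch. Theory Appl.}, 3(2):107--117, 2016.

\bibitem{MS}
V.~Matsaev and M.~Sodin.
Entire functions and compact operators with $S_p$-imaginary component.
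arXiv:math/0007012, 2000.

\bibitem{NVV}
I.~Norros, E.~Valkeila, and J.~Virtamo.
An elementary approach to a Girsanov formula and other analytical results on
fractional Brownian motions.
{\em Bernoulli}, 5(4):571--587, 1999.

\bibitem{Si1}
B.~Simon.
{\em Orthogonal polynomials on the unit circle, Part 1}.
Amer. Math. Soc., Providence, 2005.

\bibitem{Si2}
B.~Simon.
{\em Trace ideals and their applications}.
Amer. Math. Soc., Providence, second edition, 2005.

\end{thebibliography}
\end{document}
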